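# Existence of baby skyrmions of arbitrary charge in two-component holographic superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baby skyrmions of unit charge have been found numerically in the two-component holographic superfluid. We prove that they exist on the whole plane at every temperature $0<T<T_c$, and we construct solutions of higher charge. Monopole-type skyrmions of every charge exist for small positive inter-component coupling $\nu$. For large enough charge they exist for all $\nu>0$, so there is no upper critical coupling. For small negative $\nu$ there is an energetically stable dipole-type skyrmion, and multipoles of any given charge exist at low enough temperature. Their constituents are bound by a drag that the bulk gauge field generates. We also derive the boundary sigma model that describes these solutions as $\nu\to0^-$.

## 1 Introduction

In a superfluid with two order parameters, a vortex need not have an empty core. If the two components never vanish together, their ratio maps the plane to a sphere, and a configuration of nonzero degree is called a baby skyrmion. In Ginzburg–Landau (GL) theory such textures can be produced by inter-component drag [2], and the forces between their constituent fractional vortices are known [3]. Coreless and split vortices have been studied rigorously [4]. The size of a large filled core has been estimated by balancing interface tension against the surrounding flow [5].

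Holography gives a strongly coupled counterpart of this theory [6], whose two-component vortices were simulated in [7]. Yao, Tian, Yang and Zhang [1] found baby skyrmions of charge $\mathcal Q=1$ in this model, working numerically on a finite disc at chemical potential $\mu=5$. They obtained a monopole type for $0<\nu<\nu_c\approx0.312$ and a dipole type for $\nu<0$, and they asked for an effective boundary description. Later numerical work treats the stability of filled vortices [8] and the splitting of composite vortices [9]. We know of no existence proof for either type. The GL theorems do not apply, because the bulk action is indefinite in $A_t$ and its potential is unbounded below for $\nu<0$.

In this paper we prove the following for the full nonlinear probe equations, at every $\mu>\mu_c$.

- A monopole-type skyrmion of charge $n$ exists whenever $\nu>0$ and $n\ge N(\mu)\min(\sqrt\nu,1)$. Thus the coupling window grows at least like $n^2$, and for $n\ge N(\mu)$ it is the whole half-line (Theorem 1).
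- An energetically stable dipole-type skyrmion exists for all small $\nu<0$. A multipole of charge $n$ exists for small $\nu<0$ if the two stiffnesses of the homogeneous state obey $(2n-1)K<K_\perp$, which holds for any given $n$ at low temperature. These solutions converge, on the scale $|\nu|^{-1/2}$, to minimizers of an explicit sigma model (Theorem 2).

Section 2 introduces the model and eliminates $A_t$. Sections 3 and 4 treat the monopole and dipole types, and Section 5 discusses what remains open. Two auxiliary lemmas are proved in the appendix.

## 2 Baby skyrmions and the static free energy

### 2.1 The holographic model

As in [1], a doublet $\Psi$ with $m^2=-2$ and interaction $\nu|\Psi_1|^2|\Psi_2|^2$ is coupled to a Maxwell field on the fixed background
$$ds^2=z^{-2}\left(-f\,dt^2+dz^2/f+d\mathbf x^2\right),\qquad f=1-z^3 .$$
We take static fields with $A_z=0$ and write $\Psi=z\psi$, $s=|\psi|$, $\phi=A_t$, $A=(A_1,A_2)$ and $D=\nabla-iA$. The free energy density is
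$$f|\partial_z\psi|^2+zs^2+|D\psi|^2+\nu|\psi_1\psi_2|^2+\tfrac12f|\partial_zA|^2+\tfrac12F_{12}^2-\Big(\frac{\phi^2s^2}{f}+\frac{(\partial_z\phi)^2}{2}+\frac{|\nabla\phi|^2}{2f}\Big).\tag{2.1}$$
The boundary conditions are $\psi=A=0$ and $\phi=\mu$ at $z=0$, and $\phi=0$ at $z=1$. The condensate is $\mathcal O=\partial_z\psi|_{z=0}$. The critical value $\mu_c$ is where the lowest eigenvalue of $-\partial_zf\partial_z+z-\mu^2(1-z)^2/f$ crosses zero.

The metric $f\,d\tau^2+dz^2/f$, with $\tau\sim\tau+4\pi/3$, describes a smooth disc $\Sigma$. The operator $\hat\Delta=\partial_zf\partial_z+\nabla^2$ is the Laplacian of $\Sigma\times\mathbb R^2$ on $\tau$-independent functions. Smoothness and Sobolev spaces refer to this manifold, so they include regularity at the horizon.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(dz)$, and $B_R$ for the disc of radius $R$ in the plane. Positive constants $c,C$ depend only on $\mu$, and in Section 4 also on the charge.

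### 2.2 The two types of baby skyrmion

If $\mathcal O$ vanishes nowhere, the pseudo-spin $\mathbf n=\mathcal O^\dagger\boldsymbol\sigma\mathcal O/|\mathcal O|^2$ is smooth. By Stokes' theorem,
$$\frac1{4\pi}\int_{B_R}\mathbf n\cdot\partial_1\mathbf n\times\partial_2\mathbf n=\frac1{2\pi}\oint_{\partial B_R}\frac{\operatorname{Im}\mathcal O^\dagger d\mathcal O}{|\mathcal O|^2},\tag{2.2}$$
and the limit on large discs is the charge $\mathcal Q$.

A skyrmion is of *monopole type* if $\mathcal O_1\to0$ at infinity while $\mathcal O_2$ winds $n$ times. It is of *multipole type* if $|\mathcal O_1|$ and $|\mathcal O_2|$ tend to the same nonzero value and both components wind $n$ times. The *dipole type* is the case $n=1$. We take $n\ge1$, since $(\psi,A)\to(\bar\psi,-A)$ reverses the charge.

### 2.3 The homogeneous state and the elimination of $A_t$

Put $\varepsilon=0$ for $\nu\ge0$, and $\nu=-4\varepsilon^2$ for $\nu<0$. The homogeneous state $s=U(z)$, $\phi=\Phi(z)$ has one component condensed when $\nu>0$ and both equally condensed when $\nu<0$. It obeys
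$$LU=0,\qquad f\Phi''=2U^2\Phi,\qquad L=-\partial_zf\partial_z+z-\Phi^2/f-2\varepsilon^2U^2 .\tag{2.3}$$
Its two stiffnesses are
$$K_\perp=\|U\|^2,\qquad K=\min_{\alpha(0)=0}\int_0^1\Big[(1-\alpha)^2U^2+\tfrac12f\alpha'^2\Big]dz .\tag{2.4}$$
From now on $\alpha$ is the minimizer. It satisfies $(f\alpha')'=-2(1-\alpha)U^2$ and $0\le\alpha\le1$, and hence $K=\int(1-\alpha)U^2dz$.

**Lemma 1.** *For $\mu>\mu_c$ and small $\varepsilon$, (2.3) has a solution depending smoothly on $\varepsilon^2$, with $U>0$ on $(0,1]$ and $U'(0)>0$. It has $0<K<K_\perp$. At $\varepsilon=0$, $K_\perp/K\to\infty$ as $\mu\to\infty$.*

Since $U>0$, it is the ground state of $L$. So $L\ge0$, with a gap above $U$.

Set $\phi=\Phi+\eta$ and $\sigma=s^2-U^2$. The density (2.1) is concave in $\eta$, so imposing Gauss's law amounts to maximizing over $\eta$. Using (2.3) and subtracting the homogeneous value, we obtain the free energy
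$$\mathcal M+\int d^2x\left(e_{\rm kin}+\tfrac12\|F_{12}\|^2+\mathcal V\right),\qquad e_{\rm kin}=\|D\psi\|^2-\tfrac12\|\nabla s\|^2+\tfrac12\|\sqrt f\,\partial_zA\|^2 .\tag{2.5}$$
The potential is
$$\mathcal V=\nu\|\psi_1\psi_2\|^2\quad(\nu\ge0),\qquad \mathcal V=\varepsilon^2\big\||\psi_1|^2-|\psi_2|^2\big\|^2-\varepsilon^2\|\sigma\|^2\quad(\nu<0).$$
The first term of (2.5) is $\mathcal M=\mathcal M_{\mathbb R^2}$, where for an open set $\Omega$
$$\mathcal M_\Omega=\int_\Omega\Big(\langle\psi,L\psi\rangle+\tfrac12\|\nabla s\|^2\Big)+\sup_\eta\iint\Big(-\frac{2\Phi\eta\sigma+\eta^2s^2}{f}-\frac{(\partial_z\eta)^2}2-\frac{|\nabla\eta|^2}{2f}\Big),\tag{2.6}$$
with $\eta\in C_c^\infty((0,1)\times\Omega)$.

The supremum lies between $0$ and $C\int\|\sigma\|^2$. It follows from (2.6) that $\mathcal M_\Omega$ is weakly lower semicontinuous and superadditive in $\Omega$, and that $\mathcal M_{B_R}\uparrow\mathcal M$. Also $e_{\rm kin}\ge\frac12\|D\psi\|^2$, because $|\nabla s|\le|D\psi|$.

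The term $\mathcal M$ controls the distance $\delta_S(\mathbf x)=\min_{|Z|=1}\|\psi-UZ\|$, where $Z\in\mathbb C^2$.

**Lemma 2.** *For $R>1$,*
$$\int\delta_S^2\le C\mathcal M,\qquad \int_{|\mathbf x|>R^2}\delta_S^2\le C\Big(\mathcal M-\mathcal M_{B_R}+\frac1{\log R}\Big).\tag{2.7}$$

*Proof.* Write $s=\lambda U+\xi$ with $\xi\perp U$, so that $\lambda\ge0$. Let $w=\langle U,\psi\rangle/K_\perp$. The gap gives
$$\big\|s-|w|U\big\|^2\le\|\psi-wU\|^2\le C\langle\psi,L\psi\rangle .$$
Hence $\|\xi\|^2\le C\langle\psi,L\psi\rangle$ and $\delta_S^2\le C\langle\psi,L\psi\rangle+C(\lambda-1)^2$.

Let $0\le\zeta\le1$ have compact support in $\Omega$, and put $h=(\lambda-1)/(\lambda+1)$. Then
$$h(\lambda^2-1)=(\lambda-1)^2,\qquad (1+\lambda)|h|=|\lambda-1|,\qquad |h|\le1 .$$
By approximation we may insert $\eta=-tzf\zeta h$ in (2.6). Since $\sigma=(\lambda^2-1)U^2+2\lambda U\xi+\xi^2$, the $z$-integral of the term linear in $t$ is at least
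$$t\zeta\left[c(\lambda-1)^2-C\|\xi\|^2\right].$$
The quadratic terms are bounded in absolute value by
$$Ct^2\left[\zeta(\lambda-1)^2+\zeta\|\xi\|^2+\zeta\|\nabla s\|^2+|\nabla\zeta|^2\right].$$
A small fixed $t$ therefore gives $\int\zeta\delta_S^2\le C(\mathcal M_\Omega+\int|\nabla\zeta|^2)$. Now take logarithmic cutoffs, first in $\Omega=\mathbb R^2$ and then in $\Omega=\{|\mathbf x|>R\}$. ∎

A vortex makes (2.5) diverge logarithmically, so we shall minimize a renormalized version. The next lemma turns the minimizers into solutions.

**Lemma 3.** *Let $(\psi,A)$ be one of the minimizers of Sections 3 and 4.*

*(a) If $\nu\ge0$ or $|\nu|s^2\le1$, then $\sup s^2\le C_0(1+\int\delta_S^2\,d^2x)$, where $C_0$ depends only on $\mu$.*

*(b) If $\sup s$ is strictly below any imposed upper bound, the minimizer is a smooth solution of all the static equations. Each derivative of $\psi$ is bounded in terms of $\mu$ and upper bounds for $|\nu|$, for $s$, and for the integrals of $\langle\psi,L\psi\rangle+e_{\rm kin}+\|F_{12}\|^2$ over unit discs.*

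## 3 Monopole-type baby skyrmions

### 3.1 Ansatz and renormalized free energy

Let $\nu>0$ and $b=\min(\sqrt\nu,1)$. In polar coordinates we take
$$\psi=\big(u_1(z,r),\,u_2(z,r)e^{in\theta}\big),\qquad A=a(z,r)\,d\theta .\tag{3.1}$$
The renormalized free energy is
$$\mathcal F=G+\int\frac{W-n^2K\,1_{r>1}}{r^2}\,d^2x,\tag{3.2}$$
where
$$W=\int_0^1\Big[a^2u_1^2+(n-a)^2u_2^2+\tfrac12f(\partial_za)^2\Big]dz,$$
$$G=\mathcal M+\int\Big(\|\partial_ru\|^2-\tfrac12\|\partial_rs\|^2+\nu\|u_1u_2\|^2+\frac{\|\partial_ra\|^2}{2r^2}\Big)d^2x .$$

Let $\delta_1=\|u-(U,0)\|$ and $\delta_2=\|u-(0,U)\|$. We minimize $\mathcal F$ over fields with $G<\infty$ and $\delta_2\in L^2(\mathbb R^2)$. These conditions imply $\delta_2\to0$ at infinity. We may assume $u_j\ge0$ and $0\le a\le n$, because taking absolute values and truncating $a$ do not raise $\mathcal F$. The *core radius* $\rho$ is the largest $r$ with $\delta_2(r)\ge\|U\|/2$, or zero if there is none.

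The source in the equation for $a$ is $2au_1^2+2(a-n)u_2^2$. The equation printed in [1] lacks the term proportional to $n$ and is solved by $a=0$. The proof below also covers that system if one sets $a=\alpha=0$ and $K=K_\perp$.

### 3.2 Existence and size

**Theorem 1.** *For each $\mu>\mu_c$ there is $N(\mu)$ such that the following holds whenever $\nu>0$ and $n\ge Nb$. The functional $\mathcal F$ has a minimizer. Every minimizer is a smooth monopole-type skyrmion with $\mathcal Q=n$ and with $\mathcal O_1>0$ everywhere. Its free energy is*
$$\mathcal F=-2\pi n^2K\log(n^2/b)+O(n^2),$$
*uniformly in $n$ and $\nu$, and this is strictly less than the free energy of any field (3.1) with $u_1=0$. If $n\ge N$, these statements hold for every $\nu>0$, and $cn^2/b\le\rho\le Cn^2/b$.*

*Proof.* **Lower bound.** Write $u=UZ+\xi$ with $|Z|=1$, $Z_j\ge0$ and $\|\xi\|=\delta_S$. We have $U\min Z_j\le\min u_j+|\xi|$. Treating the cases $s\ge U$ and $s<U$ separately gives $U\min u_j\le\sqrt2u_1u_2+U|\xi|$. Together these give
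$$U^2\min Z_j\le\sqrt2u_1u_2+2U|\xi| .$$
Thus $\min(\delta_1,\delta_2)\le C(\delta_S+\|u_1u_2\|)$. For $r>\rho$ the smaller distance is $\delta_2$, so Lemma 2 yields
$$G\ge c\int_{r>\rho}\left(\delta_2'^2+b^2\delta_2^2\right)d^2x\ge cb\rho .\tag{3.3}$$
The last step uses $\delta_2'^2+b^2\delta_2^2\ge b|(\delta_2^2)'|$.

By (2.4) and the inequality $U^2-u_2^2\le2U|U-u_2|$, we have $W\ge n^2(K-C\delta_2)$. Cauchy–Schwarz then gives, for $\ell\ge1$,
$$\int_{r>\ell}\frac{(W-n^2K)_-}{r^2}\le\frac{Cn^2}{\ell}\Big(\int_{r>\ell}\delta_2^2\Big)^{1/2},\tag{3.4}$$
where the subscript denotes the negative part. Choose $\ell=\rho+n/b$. By (3.3), the right side of (3.4) is at most $Cn\sqrt G$. Using $W\ge0$ for $r<\ell$, we get
$$\mathcal F\ge\tfrac12G-2\pi n^2K\log\ell-Cn^2 .\tag{3.5}$$
With $X=b\ell/n^2$, (3.3) and (3.5) imply
$$\mathcal F\ge-2\pi n^2K\log(n^2/b)+n^2\left(cX-2\pi K\log X-C\right).\tag{3.6}$$

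**Upper bound.** Let $R=n^2/b$. Take $a=n\alpha(z)\chi(r)$, where $\chi$ rises linearly from $0$ at $R$ to $1$ at $2R$. Take $u=(U,0)$ for $r<R$ and $u=(0,U)$ for $r>R+1/b$. In between, interpolate as follows.

- If $\nu\le1$, set $u=U(\cos\beta,\sin\beta)$ with $\beta$ linear in $r$.
- If $\nu>1$, lower $u_1$ linearly to zero on the first half of the interval, and raise $u_2$ linearly on the second half. Then $u_1u_2=0$.

In both cases $G\le CbR+Cn^2/R^2\le Cn^2$. Moreover $W=0$ for $r<R$, $W\le Cn^2$ for $R<r<2R$, and $W=n^2K$ beyond. Hence
$$\inf\mathcal F\le-2\pi n^2K\log(n^2/b)+Cn^2 .\tag{3.7}$$

**The minimizer.** Along a minimizing sequence, (3.4)–(3.6) bound $\rho$, $G$ and the energy on each disc. A subsequence converges weakly on discs and almost everywhere. By (3.3) the limit has $\delta_2\in L^2$. Both $G$ and $\int_{B_\ell}W/r^2$ are lower semicontinuous, and the tail (3.4) tends to zero uniformly as $\ell\to\infty$. So the limit is a minimizer.

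Equations (3.6) and (3.7) give the stated value of $\mathcal F$, and also $c\le X\le C$. Since $X=b\rho/n^2+1/n$, the bounds on $\rho$ follow for large $n$.

**The core is filled.** If $u_1=0$, then $\delta_2=\delta_S$, so $\int\delta_2^2\le CG$ with no factor of $b$. We may then take $\ell=n$ in (3.4), which gives
$$\mathcal F\ge-2\pi n^2K\log n-Cn^2 .$$
This exceeds (3.7) once $n/b\ge N(\mu)$. So a minimizer has $u_1\not\equiv0$.

By Lemma 3 the minimizer is a smooth solution with bounded derivatives. The strong maximum principle and Hopf's lemma give $\mathcal O_1>0$ everywhere and $\partial_zu_2(0,r)>0$ for $r>0$. Since $\delta_2\to0$, interpolation in $z$ gives $(|\mathcal O_1|,|\mathcal O_2|)\to(0,U'(0))$. Then (2.2) gives $\mathcal Q=n$. ∎

**No monopole type for $\nu<0$.** Suppose a solution (3.1) has $u_1>0$ and bounded $a$. Suppose also that $(u_2,\phi/\sqrt f)$ tends uniformly to a homogeneous one-component solution $(\tilde U,\tilde\Phi/\sqrt f)$ with $\tilde U\ne0$. The operator
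$$-\hat\Delta+z-\phi^2/f+a^2/r^2+\nu u_2^2$$
annihilates $u_1>0$, so it is nonnegative. Evaluate its quadratic form on $\tilde U\zeta(\mathbf x)$ and move the support of $\zeta$ to infinity. The result tends to $\|\tilde U\|^2\int|\nabla\zeta|^2+\nu\|\tilde U^2\|^2\int\zeta^2$, which is negative for $\nu<0$ and wide $\zeta$. So no such solution exists, in agreement with the numerical observation in [1].

## 4 Dipole-type and multipole-type baby skyrmions

### 4.1 Minimization scheme

Let $\nu=-4\varepsilon^2$. Fix $n$ such that, at $\varepsilon=0$,
$$(2n-1)K<K_\perp .\tag{4.1}$$
With $\kappa=(K+K_\perp)/4$, this says $n^2K<2n\kappa$. We can therefore fix $\gamma\in(0,1/4)$ such that, for all small $\varepsilon$,
$$\frac{n^2K}{1-4\gamma}<\begin{cases}2\min(K,\kappa),&n=1,\\ 2n\kappa,&n\ge2.\end{cases}\tag{4.2}$$
All constants below are independent of $\varepsilon$.

For $n=1$ we impose no symmetry. For $n\ge2$ we require invariance under rotation by $\pi/n$ combined with $(\psi_1,\psi_2)\to-(\psi_2,\psi_1)$. Since the potential is unbounded below, we also impose $s\le s_*$, where $s_*>\max U$ and $s_*^2>2C_0$. This constraint will turn out to be inactive.

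We use the coordinate $\mathbf y=\varepsilon\mathbf x$, with $A$ rescaled as a one-form, which leaves $\int e_{\rm kin}$ unchanged. Lengths refer to $\mathbf y$ unless $\mathbf x$ is indicated. The renormalized form of (2.5) is
$$\mathcal F=\mathcal R+\lim_{R\to\infty}\Big(\int_{B_R}e\,d^2y-2\pi n^2K\log R\Big),\tag{4.3}$$
where
$$e=e_{\rm kin}+\big\||\psi_1|^2-|\psi_2|^2\big\|^2+\delta_S^2,\qquad \mathcal R=\mathcal M+\int d^2x\left(\tfrac12\|F_{12}\|^2-\varepsilon^2\|\sigma\|^2-\varepsilon^2\delta_S^2\right).$$
We admit fields with $\mathcal M<\infty$, $F_{12}\in L^2$ and $e$ locally integrable. Since $\|\sigma\|\le2s_*\delta_S$, Lemma 2 gives, for small $\varepsilon$,
$$\mathcal R\ge\tfrac12\mathcal M+\tfrac12\int\|F_{12}\|^2d^2x .\tag{4.4}$$

Let $\mathbb T=\{|Z_1|^2=|Z_2|^2=\frac12\}$ and $\delta_T=\min_{Z\in\mathbb T}\|\psi-UZ\|$. Since $A$ vanishes at $z=0$, we have $\|A\|\le C\|\sqrt f\partial_zA\|$. Together with $s\le s_*$, this gives
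$$\|\nabla\psi\|^2+\|A\|^2+\delta_T^2\le Ce .\tag{4.5}$$
Where $\delta_T$ is below a small constant $\delta_0$, we define two phases using different bulk weights:
$$\theta_+=\tfrac12\arg(\tilde w_1\tilde w_2),\quad \tilde w_j=\frac{\langle(1-\alpha)U,\psi_j\rangle}{K};\qquad \theta_-=\tfrac12\arg(w_1\bar w_2),\quad w_j=\frac{\langle U,\psi_j\rangle}{K_\perp}.$$

**Lemma 4.** *Where $\delta_T<\delta_0$,*
$$(1+C\delta_T)\,e\ge K|\nabla\theta_+|^2+K_\perp|\nabla\theta_-|^2 .\tag{4.6}$$

*Proof.* Fix a point and a coordinate direction, and let $\partial$, $D$, $A$ denote components in that direction. Put $p=\partial\theta_+$, $q=\partial\theta_-$ and $\beta_{1,2}=(1-\alpha)p\pm q$. By (4.5), $p$ and $q$ are $O(\sqrt e)$. Discarding the modulus gradients and completing squares gives
$$|D\psi|^2-\tfrac12(\partial s)^2\ge\sum_j\Big[2\beta_j\operatorname{Im}(\bar\psi_j\partial\psi_j)-(2\beta_jA+\beta_j^2)|\psi_j|^2\Big].$$

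Integrate over $z$, and replace each undifferentiated $\psi$ by the nearest $UZ$ with $Z\in\mathbb T$. The error is $O(\delta_Te)$. Both $w$ and $\tilde w$ equal $Z+O(\delta_T)$, so
$$\operatorname{Im}(\bar Z_j\partial w_j)=\tfrac12\partial\arg w_j+O(\delta_T\sqrt e),$$
and likewise for $\tilde w_j$. Up to $O(\delta_Te)$, the right side becomes
$$2Kp^2+2K_\perp q^2-\int\Big[2p(1-\alpha)U^2A+p^2(1-\alpha)^2U^2+q^2U^2\Big]dz .$$
The equation for $\alpha$ gives $2\int(1-\alpha)U^2A=\int f\alpha'\partial_zA$. Now add $\frac12\int f(\partial_zA)^2$ and use $\frac12(\partial_zA)^2-p\alpha'\partial_zA\ge-\frac12p^2\alpha'^2$. By (2.4), what remains is $Kp^2+K_\perp q^2$. ∎

For phases $\theta_{1,2}=\theta_+\pm\theta_-$, the right side of (4.6) equals
$$\kappa\left(|\nabla\theta_1|^2+|\nabla\theta_2|^2\right)-\tfrac12(K_\perp-K)\,\nabla\theta_1\cdot\nabla\theta_2 .$$
The last term is an Andreev–Bashkin drag [10]. It favours parallel flows, and so it attracts equal-sign vortices of different components.

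Call a closed curve *regular* if $\psi$ is continuous along it, with values in $L^2(dz)$, and $\delta_T<\delta_0$ on it. Its *winding pair* $(m_+,m_-)$ consists of the increments of $\theta_\pm$ divided by $\pi$. These integers have equal parity, since $w_j$ and $\tilde w_j$ wind equally. Put
$$q(m)=\tfrac14\left(Km_+^2+K_\perp m_-^2\right).$$
Then $q(m)\ge\kappa$ if $m_+$ is odd, and $q(m)\ge\min(K,\kappa)$ for every $m\ne0$.

For $n\ge2$, the symmetry forces $m_+\in2n\mathbb Z$ on circles about the origin. Call a radius *deficient* if its circle is regular and

- $|m_+|\le1$, when $n=1$;
- $m_+/2n$ is even, when $n\ge2$.

Let $g(r)=\oint_{\partial B_r}e$. For almost every non-deficient $r\ge1$,
$$g(r)\ge2\pi n^2K/r-C/r^2 .\tag{4.7}$$
Indeed, if the circle is not regular, then (4.5) gives $\delta_0^2\le\max\delta_T^2\le Cg$. If it is regular, then $|m_+|\ge2n$, and (4.6) with Cauchy–Schwarz gives $(2\pi n)^2K\le g\,(2\pi r+C\sqrt{rg})$. Each of these inequalities implies (4.7).

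For $\rho\ge1$, call a field *$\rho$-confined* if, for every $R\ge\rho$, the deficient radii in $(R,2R)$ have measure at most $R^{1-\gamma}$. Summing over dyadic intervals then gives
$$\int_R^\infty\left(g-2\pi n^2K/r\right)_-dr\le CR^{-\gamma},\qquad R\ge\rho .\tag{4.8}$$
So the limit in (4.3) exists in $(-\infty,\infty]$. Since $e\ge0$, it is unchanged by translations. We minimize $\mathcal F$ over fields that are $\rho$-confined for some $\rho$. This condition is preserved by compactly supported changes.

### 4.2 Confinement of the fractional vortices

The next lemma adapts the vortex-ball construction of Sandier and Jerrard [11].

**Lemma 5.** *Fix $\delta_0$ small enough. Suppose $\int_{B_{2R}}e\le\Lambda\log R$, with $R$ large depending on $\Lambda$. Then there is a set $Y$, covered by discs of total radius $R^{1-2\gamma}$, and there are finitely many points $c_i\in Y$ with nonzero winding pairs, such that:*

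1. *Any circle or boundary of an annular sector in $B_R\setminus Y$ is regular. Its winding pair is the sum of those of the enclosed points.*
2. *$\int_{B_{2R}}e\ge2\pi(1-3\gamma)\log R\,\sum_i\kappa_i$, where $\kappa_i=\kappa$ if $c_i$ has odd $m_+$, and $\kappa_i=\min(K,\kappa)$ otherwise.*

*Proof.* First let $\psi$ be smooth in $\mathbf y$. Take a cutoff $\chi$ supported in $B_{2R}$ and equal to one on $B_{3R/2}$. By (4.5), $\int|\nabla(\chi\delta_T^2)|\le C\Lambda\log R$. By the coarea formula, $\{\delta_T\ge\delta_0/2\}\cap\overline{B}_{3R/2}$ is covered by finitely many disjoint discs of total radius at most $C\Lambda\log R$.

Let all radii grow in proportion to $\exp t$. Whenever discs meet, merge them into a containing disc whose radius is the sum of theirs. Stop when the total radius is $\frac12R^{1-2\gamma}$. Let $Y$ be the union of the final discs that meet $B_R$; these lie in $B_{3R/2}$. Let the $c_i$ be the centres of those with nonzero winding pair. This gives property 1.

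A final disc with $m\ne0$ contains a disc with $m\ne0$ at each earlier time, and the same holds for odd $m_+$. By (4.6), that disc sweeps out energy at a rate of at least $2\pi\kappa_i/(1+C\delta_0)$ per unit $t$. The growth lasts a time at least $(1-2\gamma)\log R-O(\log\log R)$. This proves property 2 with room to spare.

For general $\psi$, mollify in $\mathbf y$ and keep $A$ fixed. The energies on $B_{2R}$ converge. A subsequence converges uniformly outside a set of arbitrarily small capacity, which can be covered by discs of total radius at most one. Apply the argument to a close approximant and add this set to $Y$. ∎

**Lemma 6.** *For each $\mathcal F_1$ there is $\rho_0$, independent of $\varepsilon$, such that every confined field with $\mathcal F\le\mathcal F_1$ is $\rho_0$-confined, after a translation if $n=1$.*

*Proof.* It suffices to show that, for large $\rho$, a $\rho$-confined field is $\rho/2$-confined. By (4.4) and (4.8),
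$$\int_{B_{2R}}e\le2\pi n^2K\log R+\mathcal F_1+C\qquad(R\ge\rho).$$
So Lemma 5 applies at every such $R$, and gives
$$\sum_i\kappa_i\le n^2K/(1-4\gamma).\tag{4.9}$$
About any centre, the radii of circles that meet $Y$ have measure at most $2R^{1-2\gamma}$.

*Case $n\ge2$.* Suppose the field is not $\rho/2$-confined, and take $R=4\rho$. The deficient radii in $(\rho/2,2\rho)$ have measure at least $(\rho/2)^{1-\gamma}$, so one of their circles misses $Y$. Some non-deficient circle with radius in $(2\rho,4\rho)$ also misses $Y$.

Between these circles, $Y$ subtends a total angle $O(\rho^{-2\gamma})$. We can therefore cut the annulus into $2n$ congruent sectors along rays that miss $Y$. By symmetry, the two radial sides of a sector make opposite contributions to $m_+$. The inner arc contributes an even number and the outer arc an odd number. So each sector contains a point with odd $m_+$, and $\sum\kappa_i\ge2n\kappa$. This contradicts (4.2) and (4.9).

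*Case $n=1$.* Apply Lemma 5 at $R_k=2^{k+3}\rho$ for $k\ge0$, obtaining sets $Y_k$. By (4.2) and (4.9), there is at most one point at each scale. Some non-deficient circle with radius in $(R_k/8,R_k/4)$ misses $Y_k$. So there is exactly one point $c^{(k)}$, it lies in $B_{R_k/4}$, and it has $|m_+|\ge2$.

Choose a circle about $c^{(k)}$ of radius at most $CR_k^{1-2\gamma}$ that misses $Y_k\cup Y_{k+1}$. Its winding pair is nonzero, so it encloses $c^{(k+1)}$. Summing over scales gives $|c^{(k)}-c^{(0)}|\le CR_k^{1-2\gamma}$.

Move the origin to $c^{(0)}$. A circle of radius between $CR_k^{1-2\gamma}$ and $R_k/2$ that misses $Y_k$ encloses $c^{(k)}$, so it is not deficient. Hence, for every $R\ge\rho/2$, the deficient radii below $2R$ have measure at most $CR^{1-2\gamma}\le R^{1-\gamma}$. ∎

### 4.3 Existence and the effective boundary theory

For a map $Z:\mathbb R^2\to S^3\subset\mathbb C^2$, put $J=\operatorname{Im}Z^\dagger\nabla Z$. The field $(\psi,A)=(UZ,\alpha J)$ has $\mathcal M=0$ and density
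$$e_0=K|J|^2+K_\perp\left(|\nabla Z|^2-|J|^2\right)+\|U^2\|^2\left(|Z_1|^2-|Z_2|^2\right)^2 .\tag{4.10}$$
This is a sigma model on a squashed three-sphere with an easy-plane potential. Let $\mathcal F_0[Z]$ be (4.3) with $\mathcal R=0$, density $e_0$, and coefficients evaluated at $\varepsilon=0$. It is defined on confined maps with the symmetry of Section 4.1.

**Theorem 2.** *Let $\mu>\mu_c$, and let $n$ satisfy (4.1). By Lemma 1, this includes $n=1$ for every $\mu>\mu_c$, and any given $n$ for large $\mu$. There is $\nu_0>0$ such that, for $-\nu_0<\nu<0$, the static equations have a smooth solution with the following properties.*

1. *$\mathcal O$ vanishes nowhere, $|\mathcal O_j|\to U'(0)/\sqrt2$ at infinity, both components wind $n$ times, and $\mathcal Q=n$.*
2. *With $A_t$ determined by Gauss's law, no compactly supported perturbation that is small in supremum norm lowers the free energy. For $n\ge2$ this refers to symmetric perturbations.*
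3. *Every sequence $\nu\to0^-$ has a subsequence along which, after translations, $\psi(z,\mathbf y/\varepsilon)\to U(z)Z(\mathbf y)$ in $L^2_{\rm loc}$, where $Z$ minimizes $\mathcal F_0$.*

*Proof.* **Step 1: a minimizer exists.** Take $(UZ,\alpha J)$ with
$$Z_{1,2}=\left(e^{in\theta}\sin\beta\pm\cos\beta\right)/\sqrt2,$$
where $\beta(r)$ is smooth, vanishes near $0$ and equals $\pi/2$ for $r\ge1$. This shows $\inf\mathcal F\le C$.

By Lemma 6, a minimizing sequence may be taken $\rho_0$-confined. Then (4.4) and (4.8) bound $\mathcal F$ below, and they bound $\mathcal M$, the magnetic energy and each $\int_{B_R}e$. Along a subsequence, $\psi$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, while $A$ converges weakly.

By interpolation we may also assume that $\psi$ converges uniformly, in $L^2(dz)$, on almost every circle. Almost every deficient radius of the limit is then eventually deficient for the sequence. By Fatou's lemma the limit is $\rho_0$-confined.

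The integrand of $e_{\rm kin}$ is a nonnegative quadratic form in $(D\psi,\partial_zA)$. Its coefficients converge almost everywhere on $\{\psi\ne0\}$, and $D\psi=0$ almost everywhere on $\{\psi=0\}$. So $\int_{B_R}e$ is lower semicontinuous. By (4.8), so is the renormalized integral.

The negative terms of $\mathcal R$ converge on $|\mathbf x|<R^2$. By (2.7), their size on the complement is at most $\mathcal M-\mathcal M_{B_R}+1/\log R$ for small $\varepsilon$, with $B_R$ taken in $\mathbf x$. Use the lower semicontinuity of $\mathcal M_{B_R}$ and let $R\to\infty$. This shows that $\mathcal R$ is lower semicontinuous too, so the limit is a minimizer.

The same argument gives a minimizer $Z^0$ of $\mathcal F_0$. For all these minimizers, (4.8) bounds $g-2\pi n^2K/r$ in $L^1(\rho_0,\infty)$. Hence the energy in an annulus of fixed width is uniformly bounded, and it tends to zero at infinity.

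**Step 2: $\limsup_{\varepsilon\to0}\min\mathcal F\le\min\mathcal F_0$.** Embed the squashed sphere isometrically in a Euclidean space. The Euler–Lagrange equation of $Z^0$ then has the harmonic-map form
$$-\Delta Z^0=\omega\cdot\nabla Z^0+h,$$
with $\omega$ antisymmetric, $|\omega|\le C|\nabla Z^0|$ and $h$ bounded. By Theorem 1.1 of [12], $H^1$ solutions of such a system lie in $W^{2,p}_{\rm loc}$ for $1<p<2$. On a unit disc where $\|\omega\|_{L^2}$ is small, the interior $W^{2,p}$ norm is at most $C(\|h\|_{L^p}+\|Z^0\|_{L^1})$. This applies to all distant discs. One further use of the equation shows that $\nabla Z^0$ is bounded.

Next, halve the last two terms of (4.10). Near $\mathbb T$ we have $J=\nabla\theta_++(|Z_1|^2-|Z_2|^2)\nabla\theta_-$, so the proofs of (4.7) and (4.8) still apply to the smaller density. Its renormalized integral is therefore bounded below. Hence the last two terms of (4.10) are separately integrable for $Z^0$.

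Since $|\operatorname{curl}J|\le|\nabla Z^0|^2-|J|^2$ and $\nabla Z^0$ is bounded, $\operatorname{curl}J\in L^2$. The trial field $(UZ^0,\alpha J)$ thus has magnetic energy $O(\varepsilon^2)$. The rest of its free energy consists of three fixed finite integrals, one of them renormalized, with coefficients continuous in $\varepsilon$. This proves the claim.

**Step 3: the limit $\varepsilon\to0$.** The bounds of Step 1 are uniform in $\varepsilon$, and $\int\delta_S^2\,d^2y\le C\varepsilon^2$. So a subsequence of minimizers converges as in Step 1 to a $\rho_0$-confined field $(UZ,A)$ with $|Z|=1$. By (2.4), its density is at least $e_0$. Lower semicontinuity, (4.4) and Step 2 give
$$\mathcal F_0[Z]+\tfrac12\limsup\mathcal M\le\min\mathcal F_0 .$$
Therefore $Z$ minimizes $\mathcal F_0$, which is property 3. It also follows that $\mathcal M\to0$.

**Step 4: the constraint is inactive and there is no empty core.** By Lemma 2, $\int\delta_S^2\,d^2x\to0$ in the original coordinates. Lemma 3(a) then gives $\sup s^2\le2C_0<s_*^2$ for small $\varepsilon$. This proves property 2.

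By Lemma 3(b), the minimizer is a smooth solution whose derivatives in $(z,\mathbf x)$ are bounded uniformly in $\varepsilon$. So $\delta_S$ is uniformly Lipschitz in $\mathbf x$, and hence $\sup\delta_S\to0$. Interpolation in $z$ gives $|\mathcal O|-U'(0)\to0$ uniformly. Thus $\mathcal O$ has no zeros for small $\varepsilon$.

**Step 5: the charge.** Fix such an $\varepsilon$; constants may now depend on it. Distant annuli have vanishing energy and $\delta_T$ is Lipschitz, so $\delta_T\to0$ at infinity. By interpolation, $|\mathcal O_j|\to U'(0)/\sqrt2$, and $\mathcal O_j$ winds like $w_j$ on large circles.

All large circles are regular and share one winding pair $m$. Confinement gives $|m_+|\ge2n$. Finiteness of $\mathcal F$ and (4.6) give $q(m)\le n^2K$. Hence $m=(\pm2n,0)$. After conjugating if necessary, both components wind $n$ times.

The right side of (2.2) is now $n+\frac1{4\pi}\oint\mathbf n_3\,d\arg(\mathcal O_1/\mathcal O_2)$. Let $\bar e$ be the integral of $e$ over the unit disc about a distant point. The local $L^2$ norms of $\nabla\psi$ and $|\psi_1|^2-|\psi_2|^2$ are $O(\bar e^{1/2})$, and all their derivatives are bounded. Interpolation therefore gives $|\mathbf n_3|+|\nabla\mathcal O|\le C\bar e^{3/8}$.

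The energy grows logarithmically, so $\oint\bar e\le C/r$ along a sequence $r\to\infty$. By Hölder's inequality, the extra term is $O(r^{-1/2})$ along this sequence. Thus (2.2) tends to $n$ along these discs. This is also the signed number of preimages of either pole, so $\mathcal Q=n$. ∎

**No stable dipole for $\nu>0$.** Suppose that distant translates of a solution converge locally uniformly to $\tilde U(z)(1,1)/\sqrt2$, up to constant phases, with $\tilde U\ne0$. Rotate $(\psi_1,\psi_2)$ by a real angle $t\zeta(\mathbf x)$. This preserves $s$ and $\phi$. As the support of $\zeta$ moves to infinity, the coefficient of $t^2$ in the free energy tends to
$$\|\tilde U\|^2\int|\nabla\zeta|^2-\nu\|\tilde U^2\|^2\int\zeta^2,$$
which is negative for wide $\zeta$. So any such solution is energetically unstable, consistent with the time evolutions in [1].

## 5 Discussion

Both types of baby skyrmion found in [1] exist throughout the superfluid phase, and they are held together in different ways. The monopole type balances wall tension against the kinetic energy of the flow. The tension stays bounded as $\nu\to\infty$, which is why large charges have no upper critical coupling. The dipole type is bound by the drag $K_\perp-K$, which is positive because the bulk gauge field screens only the common flow. The sigma model (4.10) supplies, for weak attraction, the boundary description requested in [1].

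Our results have several limits. The constants $N$ and $\nu_0$ are not explicit, so we do not certify the particular couplings simulated in [1] or the value $\nu_c\approx0.312$. We have not proved that $\nu_c$ is finite for small charge, and we have not treated $\nu=0$. Theorem 2 fixes the net number of vortices in each component, but it does not exclude additional vortex–antivortex pairs.

Stability without a symmetry assumption is proved only for the dipole, and only in the energetic sense. It would be interesting to know whether the large monopoles and the multipoles survive general time-dependent perturbations, and how backreaction changes the condition (4.1).

## A Appendix: Proofs of Lemmas 1 and 3

### A.1 The homogeneous state

At $\varepsilon=0$, minimize $\int(fu'^2+zu^2)dz-P(u)$ over $u$ with $u(0)=0$, where
$$P(u)=\min_{\phi(0)=\mu,\ \phi(1)=0}\int\left(\phi^2u^2/f+\tfrac12\phi'^2\right)dz .$$
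The inner minimizer obeys $0\le\phi\le\mu(1-z)$, so $P$ is continuous on $L^2$. The trial function $\phi=\mu(1-z/t)_+$ gives
$$P\le\mu^2/2t+Ct^2\int fu'^2 ,$$
and a small $t$ proves coercivity. For $\mu>\mu_c$, a small multiple of the unstable mode has lower energy than $u=0$. So there is a nonzero minimizer $U\ge0$. The maximum principle and Hopf's lemma give $U>0$ and $U'(0)>0$.

The linearization of (2.3) is Fredholm of index zero. An element $(v,\eta)$ of its kernel satisfies
$$Lv=2\Phi U\eta/f,\qquad -\eta''+2U^2\eta/f=-4\Phi Uv/f .$$
These equations imply
$$\langle v,Lv\rangle+\int\left(\tfrac12\eta'^2+U^2\eta^2/f\right)dz=0 .$$
So $\eta=0$, and then $v=0$. The implicit function theorem continues the solution to small $\varepsilon$, and positivity persists.

The function $\alpha=0$ gives the value $K_\perp$ in (2.4) but is not a critical point. Hence $0<K<K_\perp$.

For the limit $\mu\to\infty$, let $h>0$ solve $(fh')'=zh$ and be regular at the horizon. The Wronskian $f(hU'-Uh')$ is decreasing and vanishes at $z=1$, so $U/h$ is increasing. Therefore $\int_0^tU^2\le C_1tK_\perp$, with $C_1$ independent of $\mu$. The trial function $\min(z/t,1)$ in (2.4) gives
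$$K/K_\perp\le C_1t+1/(2tK_\perp).$$

It remains to show that $K_\perp\to\infty$. The function $\Phi$ is convex, and
$$-\Phi'(0)=\mu+\int(1-z)\Phi''dz\le\mu(1+2K_\perp).$$
So $\Phi\ge\mu/2$ on $(0,t_0)$, where $t_0=1/(2+4K_\perp)$. Testing $L\ge0$ with $\sin(\pi z/t_0)$ on that interval gives $\mu^2/4\le1+\pi^2/t_0^2$. Hence $K_\perp\to\infty$. ∎

### A.2 Regularity of minimizers

Complete the test functions in (2.6) in the norm whose square is $\iint[(\partial_z\eta)^2+|\nabla\eta|^2/f]$. Lemma 2 gives $s-U\in H^1\subset L^4$, and Hardy's inequality gives $\eta/\sqrt f\in H^1\subset L^4$. So the functional of $\eta$ in (2.6) is continuous and uniformly concave, and it has a unique maximizer.

The resulting $\phi=\Phi+\eta$ solves Gauss's law, and $0\le\phi\le\mu(1-z)$ by the maximum principle. The supremum is differentiable with respect to $s^2$, with derivative $(\Phi^2-\phi^2)/f$. Thus the first variation of $\mathcal F$ is that of (2.1).

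The symmetry restrictions do not affect the first variation, since a variation can be averaged over the symmetry group. For (3.1), that group consists of rotations combined with a phase, and reflections combined with conjugation. A variation of $A_z$ is gauge equivalent to a variation within the axial gauge, so its equation is included.

**(a)** The variation $\psi\to(1-t\zeta)\psi$, with $\zeta\ge0$ and small $t>0$, is always allowed. Since $\phi^2/f\le\mu^2$, it gives
$$\hat\Delta s^2\ge-(2\mu^2+1)s^2$$
in the sense of distributions. Extend $s$ by zero across $z=0$. The local mean-value inequality bounds $\sup s^2$ by $C\sup_{\mathbf x}\int_{B_1(\mathbf x)}\|s\|^2$. Since $\|s\|\le\|U\|+\delta_S$, this proves (a).

**(b)** All variations are now allowed, so the equations hold weakly. Over a unit disc, pass to Coulomb gauge with a gauge parameter that vanishes at $z=0$. The spatial gauge field is then bounded in $H^1$ over a smaller disc.

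The equations form an elliptic system on $\Sigma\times\mathbb R^2$. Let $\hat D$ be the covariant derivative including the $z$ direction. Since $\psi$ and $\phi/\sqrt f$ are bounded:

- the Hodge Laplacian of $A$ is $O(|\hat D\psi|)$;
- the Hodge Laplacian of $\phi\,d\tau$ is bounded;
- $\hat\Delta\psi=O(1+|A|^2+|A||\hat D\psi|)$.

Linear elliptic estimates up to $z=0$ give first $A\in H^2$, then $\psi\in W^{2,p}$ for $p<2$, then $\hat D\psi\in L^p$ for $p<4$, and then $A\in L^\infty$. Iteration bounds every derivative. The return to axial gauge is an integration in $z$, which preserves these bounds. ∎

## References

[1] S. Yao, Y. Tian, P. Yang and H. Zhang, *Baby skyrmion in two-component holographic superfluids*, arXiv:2210.12490.

[2] J. Garaud, K. A. H. Sellin, J. Jäykkä and E. Babaev, *Skyrmions induced by dissipationless drag in U(1)×U(1) superconductors*, Phys. Rev. B 89 (2014) 104508.

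[3] M. Eto, K. Kasamatsu, M. Nitta, H. Takeuchi and M. Tsubota, *Interaction of half-quantized vortices in two-component Bose-Einstein condensates*, Phys. Rev. A 83 (2011) 063603.

[4] S. Alama, L. Bronsard and P. Mironescu, *On the structure of fractional degree vortices in a spinor Ginzburg-Landau model*, J. Funct. Anal. 256 (2009) 1118; *On compound vortices in a two-component Ginzburg-Landau functional*, arXiv:1211.5657.

[5] S. Hayashi, M. Tsubota and H. Takeuchi, *Instability crossover of helical shear flow in segregated Bose-Einstein condensates*, Phys. Rev. A 87 (2013) 063628.

[6] S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, Phys. Rev. Lett. 101 (2008) 031601; C. P. Herzog, P. K. Kovtun and D. T. Son, Phys. Rev. D 79 (2009) 066002.

[7] W.-C. Yang et al., *Phase separation and exotic vortex phases in a two-species holographic superfluid*, arXiv:1907.01918; *Fractional and integer vortex dynamics in strongly coupled two-component Bose-Einstein condensates from AdS/CFT correspondence*, arXiv:2003.09423.

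[8] Y. An and L. Li, *(In)stability of symbiotic vortex-bright soliton in holographic immiscible binary superfluids*, JHEP (2025).

[9] Y. An and L. Li, *Splitting dynamics of quantized composite vortices in holographic miscible binary superfluids*, JHEP (2025).

[10] A. F. Andreev and E. P. Bashkin, *Three-velocity hydrodynamics of superfluid solutions*, Sov. Phys. JETP 42 (1975) 164.

[11] E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998) 379; R. L. Jerrard, *Lower bounds for generalized Ginzburg-Landau functionals*, SIAM J. Math. Anal. 30 (1999) 721.

[12] B. Sharp and P. Topping, *Decay estimates for Rivière's equation, with applications to regularity and compactness*, arXiv:1102.0713.
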